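\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{note}{Note}

\DeclareMathOperator{\rel}{relint}
\newcommand{\RRd}{\mathbb{R}^d}

\title{On the faces of the sum of a perfectly centered polytope and its dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short, self-contained proof of the theorem of Fukuda and
Weibel describing the faces of the Minkowski sum of a \emph{perfectly
centered} polytope with its dual. The proof rests on one observation,
obtained by extending a line segment: the linear function given by a point
of a face has all its maximizers in that face. Broadie's description of
the facets, on which the original proof depends, becomes a corollary.
\end{abstract}

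\section{Introduction}

The faces of a Minkowski sum usually depend on the position of the
summands, and not only on their face lattices. This is so even for the sum
$P+P^*$ of a polytope and its dual, which Fukuda and Weibel \cite{FW} call
the \emph{Nesterov rounding} of $P$. They showed that the dependence
disappears when $P$ is \emph{perfectly centered}, that is, when the
relative interior of each nonempty face meets the outer normal cone of
that face.

To state their result, we write $F^D$ for the face of $P^*$ dual to a face
$F$ of $P$. A face is \emph{nontrivial} if it is neither empty nor the
whole polytope.

\begin{thm}[\cite{FW}, Theorem 1]\label{main}
If $P$ is perfectly centered, then the nontrivial faces of $P+P^*$ are
exactly the sets $G+F^D$, where $G\subseteq F$ are nontrivial faces of $P$.
\end{thm}

The proof in \cite{FW} works downward from the facets. It quotes a theorem
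of Broadie \cite[Theorem 2.1]{Broadie}, which says in an equivalent form
that the facets of $P+P^*$ are the sums $F+F^D$. It then finds the faces
of each facet, using the orthogonality of $F$ and $F^D$ and a comparison
of normal cones. The essential point, that the sum has no other facets, is
thus left to Broadie's paper. The subject has since been taken up in the
language of antiprisms by Dobbins \cite{Dobbins}, and by Pavl\'ik
\cite{Pavlik}, who recovers these results through a condition on the
normal fan and the face fan of $P$.\footnote{Broadie's theorem is quoted
as it is reported in \cite{FW}. We have not compared our argument with his
original one, nor with the proofs in the later sections of \cite{Pavlik}.}

We prove Theorem~\ref{main} directly, for all faces at once. The only step
with any content is Lemma~\ref{key}: if $c$ lies in a face $F$, then every
maximizer of $\langle\cdot,c\rangle$ over $P$ lies in $F$. Its proof takes
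one paragraph. We need no prior knowledge of the facets, no orthogonality,
no dimension formula, and not the fact that $P^*$ is perfectly centered.
Broadie's theorem follows (Corollary~\ref{lattice}), and the same argument
applies to two different realizations of one face lattice
(Theorem~\ref{pair}).

Two ingredients are borrowed. Viewing each face as a cone over its
boundary is the classical way to build a barycentric subdivision. The
vector we use for the easy direction is a variant of the one used in
\cite{FW} to show that $P+P^*$ is again perfectly centered.

Only textbook facts on faces, relative interiors and duality are assumed;
they can be found in \cite[Lecture 2]{Ziegler}.

\section{Perfectly Centered Polytopes}

As in \cite{FW}, the polytope $P\subseteq\RRd$ is full-dimensional. For
$c\in\RRd$, let $S(P;c)$ be the set of maximizers of
$\langle\cdot,c\rangle$ over $P$. The nontrivial faces of $P$ are the sets
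$S(P;c)$ with $c\neq0$, and the \emph{outer normal cone} of a face $F$
consists of the vectors $c$ with $S(P;c)=F$. When $P$ is \emph{centered},
meaning that the origin is in its interior, we put
\begin{align*}
P^*&=\{y\in\RRd : \langle x,y\rangle\le1 \text{ for all } x\in P\},\\
F^D&=\{y\in P^* : \langle x,y\rangle=1 \text{ for all } x\in F\}.
\end{align*}
By definition, $P$ is \emph{perfectly centered} if each nonempty face $F$
has a point $m_F$ with
\[
m_F\in\rel(F)\qquad\text{and}\qquad S(P;m_F)=F.
\]
The case $F=P$ forces $m_P=0$, so such a polytope is centered.

We first record three standard remarks on maximizers, with their proofs.

\begin{lemma}\label{basic}
Let $P$ be a centered polytope.
\begin{enumerate}
\item[(a)] $S(P+P^*;c)=S(P;c)+S(P^*;c)$ for all $c$.
\item[(b)] If $S(P;a)\subseteq S(P;b)$ and $c=(1-t)a+tb$ with $0\le t<1$,
then $S(P;c)=S(P;a)$.
\item[(c)] If $F$ is a nontrivial face and $c\in\rel(F)$, then
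$S(P^*;c)=F^D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The sum $\langle x,c\rangle+\langle y,c\rangle$, with $x\in P$ and
$y\in P^*$, is maximal exactly when both terms are.

(b) A point of $S(P;a)$ maximizes both terms of
$(1-t)\langle\cdot,a\rangle+t\langle\cdot,b\rangle$, and any other point
of $P$ is strictly worse in the first term.

(c) For $y\in P^*$, the function $\langle\cdot,y\rangle$ is at most $1$ on
$F$. It therefore equals $1$ at the relative interior point $c$ exactly
when it equals $1$ on all of $F$, that is, when $y\in F^D$. Such a $y$
exists, as a suitably scaled outer normal of $F$.
\end{proof}

The next lemma is the heart of the matter.

\begin{lemma}\label{key}
Let $F$ be a nontrivial face of a perfectly centered polytope $P$. Then
$S(P;c)\subseteq F$ for every $c\in F$.
\end{lemma}

\begin{proof}
We use induction on $\dim(F)$. If $c=m_F$, which is always the case when
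$F$ is a vertex, then $S(P;c)=F$. Otherwise, follow the ray from $m_F$
through $c$ to its last point $a$ in $F$. Then $c=(1-t)a+t\,m_F$ with
$0\le t<1$, and $a$ lies in a face $E\subsetneq F$. By induction,
\[
S(P;a)\subseteq E\subseteq F=S(P;m_F).
\]
Hence $S(P;c)=S(P;a)\subseteq F$ by Lemma~\ref{basic}(b).
\end{proof}

The main result now follows.

\begin{quote}
\textbf{Theorem~\ref{main}}~
If $P$ is perfectly centered, then the nontrivial faces of $P+P^*$ are
exactly the sets $G+F^D$, where $G\subseteq F$ are nontrivial faces of $P$.
\end{quote}

\begin{proof}
The nontrivial faces of $P+P^*$ are the sets $S(P+P^*;c)$ with $c\neq0$.
After positive scaling, $c$ lies on the boundary of $P$, so $c\in\rel(F)$
for some nontrivial face $F$. By Lemma~\ref{basic}(a) and (c),
\begin{equation}\label{split}
S(P+P^*;c)=S(P;c)+F^D,
\end{equation}
and by Lemma~\ref{key} the nontrivial face $G=S(P;c)$ is contained in $F$.

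Conversely, given nontrivial faces $G\subseteq F$, take
$c=\frac12(m_G+m_F)$. Since $m_G\in F$ and $m_F\in\rel(F)$, we have
$c\in\rel(F)$, and in particular $c\ne0$. Lemma~\ref{basic}(b) gives
$S(P;c)=G$. So $G+F^D$ is a nontrivial face by \eqref{split}.
\end{proof}

The proof of Theorem~\ref{main} is complete. The two remaining subsections
draw consequences from it.

\subsection{The face lattice of the Nesterov rounding}

Here we recover the description of the face lattice in \cite{FW}, and
Broadie's theorem. Recall that $F\mapsto F^D$ is an inclusion-reversing
bijection between the faces of $P$ and those of $P^*$, and that
$\dim(F^D)=d-1-\dim(F)$.

\begin{cor}\label{lattice}
Let $P$ be perfectly centered. The nontrivial faces of $P+P^*$, written as
in Theorem~\ref{main}, satisfy
\begin{gather*}
G_1+F_1^D\subseteq G_2+F_2^D
\quad\Longleftrightarrow\quad
G_1\subseteq G_2 \text{ and } F_2\subseteq F_1,\\
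\dim(G+F^D)=d-1-\dim(F)+\dim(G).
\end{gather*}
In particular, the facets are the sums $F+F^D$ with $F$ nontrivial.
\end{cor}

\begin{proof}
The vector $c=\frac12(m_{G_2}+m_{F_2})$ has $S(P;c)=G_2$ and
$S(P^*;c)=F_2^D$. So for $x\in P$ and $y\in P^*$, the point $x+y$ is in
$G_2+F_2^D$ exactly when $x\in G_2$ and $y\in F_2^D$. This gives the
equivalence. Since $\langle x,y\rangle=1$ on $G\times F^D$, the direction
spaces of $G$ and $F^D$ are orthogonal, and their dimensions add. The
result is $d-1$ exactly when $G=F$.
\end{proof}

\subsection{Sums of two different realizations}

In the proof of Theorem~\ref{main}, the polytope $P$ has two roles: we
maximize over it, and we choose the vectors $c$ from it. These roles can
be given to different polytopes.

\begin{thm}\label{pair}
Let $P$ and $Q$ be centered polytopes in $\RRd$, and let $F\mapsto F'$ be
an isomorphism from the face lattice of $P$ to that of $Q$. Suppose that
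for each nontrivial face $F$ of $P$ there is a point $m_F\in\rel(F')$ with
$S(P;m_F)=F$. Then the nontrivial faces of $P+Q^*$ are exactly the sets
$G+(F')^D$, where $G\subseteq F$ are nontrivial faces of $P$.
\end{thm}

\begin{proof}
We have $S(P;c)\subseteq F$ for all $c\in F'$, by the induction of
Lemma~\ref{key}. Indeed, if $c\neq m_F$, the ray from $m_F$ through $c$
leaves $F'$ at a point $a$ of a face $E'\subsetneq F'$. Then
$S(P;a)\subseteq E\subseteq F$, and so $S(P;c)=S(P;a)$.

Every $c\ne0$ can be scaled into $\rel(F')$ for some nontrivial $F$, and
then $S(P+Q^*;c)=S(P;c)+(F')^D$, as in \eqref{split}. Finally, each
nontrivial $G\subseteq F$ equals $S(P;c)$ for the point
$c=\frac12(m_G+m_F)$ of $\rel(F')$.
\end{proof}

\begin{note}
Dobbins \cite{Dobbins} calls the pair $(P,Q)$ \emph{balanced} if, for all
nonempty faces $G$ and $F$ of $P$, the outer normal cone of $G$ meets
$\rel(F')$ exactly when $G\subseteq F$. He proves that a combinatorial
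polytope has an antiprism if and only if it has a balanced pair of
realizations. The proof above shows that it is enough to check this
condition for $G=F$.
\end{note}

\end{document}
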